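\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\baselineskip=15.5pt

\title[Vector fields on Quot schemes]{Vector fields on the Quot schemes of a
compact Riemann surface: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14J50}

\keywords{Quot scheme, vector field, automorphism, Hecke modification, Torelli}


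\begin{abstract}
Consider the Quot scheme $\cQ$ of length $d$ quotients of the trivial rank $r$
bundle on a compact connected Riemann surface $X$ of genus at least two. A theorem
of Biswas, Dhillon and Hurtubise identifies the identity component of $\Aut(\cQ)$
with $\PGL(r,\C)$. We deduce it, for all $r$ and $d$ at once, from the fact that a
meromorphic function on $X$ with at most one simple pole is constant. We also
shorten the passage from this theorem to the Torelli theorem for $\cQ$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a compact connected Riemann surface whose genus $g$ is at least
two, $r$ and $d$ are positive integers, and $E\,:=\,\cO_X^{\oplus r}$. We view the
points of the Quot scheme
$$
\cQ\,:=\,\Quot_X(E,d)
$$
as subsheaves $K\,\subset\, E$ of colength $d$, meaning that $E/K$ is a torsion
sheaf of length $d$. Automorphisms of $E$ permute these subsheaves, and the scalars
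fix all of them. This gives a homomorphism
$$
F\,:\,\PGL(r,\C)\,\longrightarrow\,\Aut^0(\cQ)
$$
to the identity component of the holomorphic automorphism group of $\cQ$.

The purpose of this note is to give a short proof of the following theorem of
Biswas, Dhillon and Hurtubise \cite[Theorem 1.1]{BDH} (see Theorem \ref{thm1} and
Corollary \ref{cor1}).

\begin{theorem}\label{thm-i1}
Both $F$ and its differential
$\gamma\,:\,sl(r,\C)\,\longrightarrow\, H^0(\cQ,\,T\cQ)$ are isomorphisms.
\end{theorem}

A general point of $\cQ$ is a set of $d$ points of $Y\,=\,X\times\C\PP^{r-1}$, and
a vector field on $\cQ$ assigns a velocity to each of them. Watch the velocity of
one point, lying over $x\,\in\, X$, while a second point moves and the rest stay
fixed. We show that this velocity is a meromorphic function of the position of the
second point in $X$, with at most a simple pole at $x$ and no other pole (Lemma
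\ref{lem1}). It is therefore constant. So the velocity of each point depends on that
point alone, and we are reduced to vector fields on $Y$, which form $sl(r,\C)$.

The proof in \cite{BDH} works over $\Sym^d(X)$ and treats the horizontal and the
vertical directions in turn. It rests on vanishing theorems for tensor fields on
$X^d$ with poles of arbitrary order along the diagonals, proved by induction on both
$d$ and the orders. Gangopadhyay \cite{Ga} extended the theorem to many nontrivial
bundles by pulling $T\cQ$ back to an open subset of $Y^d$. The map $\phi$ of Section
\ref{se3}, the splitting of $\phi^*T\cQ$, and the plan of reducing to $d\,=\,1$ are
all found there. That reduction is carried out in \cite{Ga} with Ext sheaves along
the diagonals, codimension estimates, and further vanishing theorems with poles of
arbitrary order, rank two needing its own argument. For any bundle of rank at least
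two, Biswas, Gangopadhyay and Sebastian \cite{BGS} found all the cohomology of
$T\cQ$ by computing its direct images on $\Sym^d(X)$. Building on that computation,
Bansal, Sarkar and Vats \cite{BSV} recently determined the full automorphism group.

What is new here is Lemma \ref{lem1}, which replaces these vanishing theorems and
direct image computations. The moving point is made to run over all the Hecke
modifications of the bundle cut out by the other points. This is a standard compact
family in $\cQ$, so collisions of points require no separate study. Apart from the
lemma, we use only the basic properties of $\cQ$ recalled in Section \ref{se2}, and
the vector fields on $X$ and on projective space.

Theorem \ref{thm-i1} is applied in \cite[Theorem 1.2]{BDH} to recover $X$ (see
Theorem \ref{thm2}).

\begin{theorem}\label{thm-i2}
Unless $(g,d,r)\,=\,(2,2,1)$, the complex manifold $\cQ$ determines $X$ up to
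isomorphism.
\end{theorem}

For $r\,=\,1$ this is Fakhruddin's theorem \cite{Fa}, which we quote, as \cite{BDH}
does. For $r\,\geq\,2$ we follow \cite{BDH} in using the fixed points of a maximal
torus, but the Riemann--Hurwitz formula then takes the place of both the comparison
of Betti numbers and Fakhruddin's theorem.

\section{Hecke modifications and meromorphic functions}\label{se2}

We begin with three standard facts. The projection of any product $X\times S$ to $X$
is denoted by $p$.

First, let $V$ be a vector bundle on $X$. Its subsheaves $K$ of colength one, or
Hecke modifications, are parametrized by the bundle of hyperplanes in the fibers
$$
\pi\,:\,\PP(V)\,\longrightarrow\, X\, ,
$$
where $\pi(K)$ is the support of $V/K$. On $X\times\PP(V)$, the quotient of $p^*V$
by the universal subsheaf is a line bundle on the graph of $\pi$.

Second, $\cQ$ is a connected projective manifold of dimension $rd$, and
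\begin{equation}\label{tan}
T_K\cQ\,=\,\Hom(K,\,E/K)\, .
\end{equation}
For \eqref{tan} and smoothness see \cite[Propositions 2.2.7 and 2.2.8]{HL}, noting
that $\text{Ext}^1(K,E/K)\,=\,0$. Connectedness holds because every $K$ is reached
from $E$ by $d$ successive Hecke modifications, so that $\cQ$ is the image of a
connected tower of projective bundles. In \eqref{tan}, a homomorphism $u$
corresponds to the first order deformation
\begin{equation}\label{def}
\{s+\varepsilon s'\,\mid\, s\in K,\ \ s'\bmod K\,=\,u(s)\}\,\subset\,
E\oplus\varepsilon E\, ,\qquad \varepsilon^2\,=\,0\, .
\end{equation}

Third, \eqref{tan} holds in families. Let $\theta$ be a holomorphic vector field on
$\cQ$, with value $\theta_K\,\in\,\Hom(K,E/K)$ at $K$, and let
$\cK\,\subset\, p^*E$ be the family of subsheaves given by a morphism
$S\,\longrightarrow\,\cQ$. Then the $\theta_K$ are the restrictions of a single
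homomorphism
\begin{equation}\label{fam}
\cK\,\longrightarrow\, p^*E/\cK
\end{equation}
on $X\times S$. Indeed, $\theta$ is a first order deformation of the universal
subsheaf on $X\times\cQ$, so it is given by a homomorphism as in \eqref{def}, and we
pull this homomorphism back.

Now fix $\theta\,\in\, H^0(\cQ,\,T\cQ)$, suppose that $d\,\geq\,2$, and take
subsheaves
$$
V\,\subset\, H\,\subset\, E
$$
whose colengths in $E$ are $d-1$ and $1$ respectively. Let $x\,\in\, X$ be the
support of $E/H$. Every $K\,\in\,\PP(V)$ is a point of $\cQ$. If $\pi(K)\,\neq\, x$,
then $K$ and $V$ coincide near $x$, so the composition
$$
K\,\stackrel{\theta_K}{\longrightarrow}\, E/K\,\longrightarrow\, E/H
$$
extends uniquely to a homomorphism $\lambda_K\,:\,V\,\longrightarrow\, E/H$.

\begin{lemma}\label{lem1}
The homomorphism $\lambda_K$ is the same for all
$K\,\in\,\PP(V)\setminus\pi^{-1}(x)$.
\end{lemma}

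\begin{proof}
Let $\cK\,\subset\, p^*V$ be the universal subsheaf on $X\times\PP(V)$. The sheaf
$p^*E/\cK$ is flat over $\PP(V)$, being an extension of $p^*(E/V)$ by $p^*V/\cK$. So
\eqref{fam} gives a homomorphism
$$
\Theta\,:\,\cK\,\longrightarrow\, p^*E/\cK\,\longrightarrow\, p^*(E/H)\, .
$$
Choose a basis of $E/H$. Local sections of $p^*(E/H)$ are then holomorphic functions
on open subsets of $\{x\}\times\PP(V)\,=\,\PP(V)$.

Take a coordinate disc $(D,z)$ in $X$ with $z(x)\,=\,0$, and a holomorphic section
$s$ of $V$ over $D$. Near any point $(x,K)$ with $\pi(K)\,\neq\, x$ we have
$\cK\,=\,p^*V$, and $\Theta(p^*s)$ is the function $K\,\longmapsto\,\lambda_K(s)$.
This function is thus holomorphic on $\PP(V)\setminus\pi^{-1}(x)$. The fibers of
$\pi$ are projective spaces, so
$$
\lambda_K(s)\,=\,f(\pi(K))
$$
for a holomorphic function $f$ on $X\setminus\{x\}$.

To examine $f$ at $x$, consider the section
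$$
\sigma(y,K)\,:=\,\bigl(z(\pi(K))-z(y)\bigr)\cdot s(y)
$$
of $p^*V$ over $D\times\pi^{-1}(D)$. It vanishes on the graph of $\pi$, so it is a
section of $\cK$. Hence $\Theta(\sigma)$ is holomorphic on the whole of
$\pi^{-1}(D)$. Outside $\pi^{-1}(x)$ it equals $(zf)\circ\pi$, because
$z(x)\,=\,0$. Therefore $f$ has at most a simple pole at $x$.

If $f$ were not constant, it would be a map $X\,\longrightarrow\,\C\PP^1$ of degree
one, which is impossible as $g\,>\,0$. So $\lambda_K(s)$ is independent of $K$ for
every $s$, and the lemma follows.
\end{proof}

\section{Vector fields and automorphisms}\label{se3}

Set $Y\,:=\,\PP(E)\,=\,X\times\C\PP^{r-1}$. Since $g\,\geq\,2$, we have
$H^0(X,\,TX)\,=\,0$, so the action of $\PGL(r,\C)$ on $Y$ identifies
\begin{equation}\label{vy}
H^0(Y,\,TY)\,=\,H^0(X,\,TX)\oplus H^0(\C\PP^{r-1},\,T\C\PP^{r-1})\,=\,sl(r,\C)\, .
\end{equation}

Let $U\,\subset\, Y^d$ be the open set of all $(H_1,\cdots,H_d)$ for which the
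points $x_i\,:=\,\pi(H_i)$ are distinct. For such a tuple, the map
$E\,\longrightarrow\,\bigoplus_i E/H_i$ is surjective, with kernel
$K\,=\,H_1\cap\cdots\cap H_d$. This defines a $\PGL(r,\C)$--equivariant morphism
$$
\phi\,:\,U\,\longrightarrow\,\cQ\, ,\qquad (H_1,\cdots,H_d)\,\longmapsto\, K\, .
$$
Intersecting deformations of the form \eqref{def}, we see that $d\phi$ is the
restriction map
\begin{equation}\label{dphi}
\bigoplus_{i=1}^d\Hom(H_i,\,E/H_i)\,\longrightarrow\,
\bigoplus_{i=1}^d\Hom(K,\,E/H_i)\,=\,\Hom(K,\,E/K)\, .
\end{equation}
It is an isomorphism, because $K\,=\,H_i$ near $x_i$. So $\phi$ is a local
biholomorphism.

\begin{theorem}\label{thm1}
Every holomorphic vector field on $\cQ$ equals $\gamma(A)$ for a unique
$A\,\in\, sl(r,\C)$.
\end{theorem}

\begin{proof}
Take $\theta\,\in\, H^0(\cQ,\,T\cQ)$, and write its pullback to $U$ as
$\phi^*\theta\,=\,(\theta_1,\cdots,\theta_d)$. By \eqref{dphi}, the vector
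$$
\theta_i(H_1,\cdots,H_d)\,\in\, T_{H_i}Y\,=\,\Hom(H_i,\,E/H_i)
$$
is the unique extension to $H_i$ of the composition of $\theta_K$ with
$E/K\,\longrightarrow\, E/H_i$.

Fix $j\,\neq\,1$, and apply Lemma \ref{lem1} to
$$
H\,=\,H_1\, ,\qquad V\,=\,\bigcap_{k\neq j}H_k\, .
$$
Here $K\,=\,V\cap H_j$ is a point of $\PP(V)$ lying over $x_j\,\neq\, x_1$. As
$V\,=\,H_1$ near $x_1$, the vector $\theta_1(H_1,\cdots,H_d)$ is the unique
extension of $\lambda_K$ to $H_1$. By the lemma, it does not change when $H_j$ alone
is changed.

Two tuples in $U$ with the same first entry can be joined inside $U$ by changing the
other entries one at a time: pass through a third tuple whose points
$x_2,\cdots,x_d$ occur in neither. Therefore
$$
\theta_1(H_1,\cdots,H_d)\,=\,v(H_1)
$$
for a vector field $v$ on $Y$. It is holomorphic, since the first projection
$U\,\longrightarrow\, Y$ is a surjective submersion. As $\phi$ is symmetric in its
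arguments, it follows that
$$
\phi^*\theta\,=\,(v(H_1),\cdots,v(H_d))\, .
$$

By \eqref{vy}, the field $v$ is induced by a unique $A\,\in\, sl(r,\C)$. The
equivariance of $\phi$ shows that this $A$, and no other, satisfies
$\phi^*\gamma(A)\,=\,\phi^*\theta$. So $\gamma(A)$ and $\theta$ agree on the
nonempty open set $\phi(U)$, and hence on the connected manifold $\cQ$.
\end{proof}

\begin{corollary}\label{cor1}
The map $F$ identifies $\PGL(r,\C)$ with $\Aut^0(\cQ)$.
\end{corollary}

\begin{proof}
As $\cQ$ is compact, $\Aut^0(\cQ)$ is a connected complex Lie group whose Lie
algebra is $H^0(\cQ,\,T\cQ)$. Thus $F$ is surjective by Theorem \ref{thm1}. An
element of its kernel preserves every $K\,=\,\phi(H_1,\cdots,H_d)$. It then
preserves $H_1$, which equals $K$ near $x_1$ and equals $E$ away from $x_1$. So it
acts trivially on $Y$, and is the identity.
\end{proof}

\begin{remark}
The triviality of $E$ entered the proof of Theorem \ref{thm1} only through
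\eqref{vy}. For an arbitrary vector bundle $E$, the vector fields on $\PP(E)$ are
vertical because $H^0(X,\,TX)\,=\,0$, so they are given by the trace zero
endomorphisms of $E$. The same proof, with $\Aut(E)$ as the acting group, identifies
the vector fields on $\Quot_X(E,d)$ with these endomorphisms. This recovers the
description of $H^0$ in \cite{BGS}.
\end{remark}

\section{Torus fixed points and the Torelli theorem}

Let $T\,\subset\,\PGL(r,\C)$ be the diagonal torus. The subsheaves of $E$ of finite
colength that it preserves are the sums $\bigoplus_{j=1}^r\cO_X(-D_j)$ with each
$D_j$ effective. Accordingly, by \cite{Bi}, the connected components of the fixed
locus $\cQ^T$ are the manifolds
\begin{equation}\label{fix}
\Sym^{d_1}(X)\times\cdots\times\Sym^{d_r}(X)\, ,\qquad d_j\,\geq\,0\, ,\quad
d_1+\cdots+d_r\,=\,d\, .
\end{equation}
Each of them is a holomorphic image of $X^d$. When $r\,\geq\,2$, one of them is
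$X\times\Sym^{d-1}(X)$.

Consider a second Quot scheme $\cQ'\,:=\,\Quot_{X'}(\cO_{X'}^{\oplus r'},d')$, where
$X'$ is compact and connected of genus $g'\,\geq\,2$, and $r',d'\,\geq\,1$.

\begin{theorem}\label{thm2}
Suppose that $(g,d,r)\,\neq\,(2,2,1)$. Then $\cQ\,\cong\,\cQ'$ exactly when
$r\,=\,r'$, $d\,=\,d'$ and $X\,\cong\, X'$.
\end{theorem}

\begin{proof}
The conditions are clearly sufficient. Conversely, let
$\Psi\,:\,\cQ\,\longrightarrow\,\cQ'$ be a biholomorphism. By Corollary \ref{cor1},
conjugation by $\Psi$ is an isomorphism of complex Lie groups
$\PGL(r,\C)\,\longrightarrow\,\PGL(r',\C)$. So $r\,=\,r'$, and then $rd\,=\,r'd'$
gives $d\,=\,d'$.

Suppose that $r\,\geq\,2$. Maximal tori are conjugate, so after composing $\Psi$
with an element of $\PGL(r,\C)$ we may assume that $\Psi T\Psi^{-1}\,=\,T$. The
component $X'\times\Sym^{d-1}(X')$ of $(\cQ')^T$ is then isomorphic to one of the
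manifolds \eqref{fix}. This yields a surjective holomorphic map
$X^d\,\longrightarrow\, X'$. Fixing all but one of the variables suitably, we get a
nonconstant map $h\,:\,X\,\longrightarrow\, X'$. By the Riemann--Hurwitz formula,
$$
g-1\,\geq\,\deg(h)\cdot(g'-1)\, .
$$
In particular $g\,\geq\, g'$, and by symmetry $g\,=\,g'$. As $g\,\geq\,2$, the
inequality forces $\deg(h)\,=\,1$, so $h$ is an isomorphism.

If $r\,=\,1$, then $\Sym^d(X)\,\cong\,\Sym^d(X')$, and $g\,=\,g'$ because the first
Betti number of $\Sym^d(X)$ is $2g$. Fakhruddin's theorem \cite[Theorem 1]{Fa} says
that two curves of genus $g\,\geq\,2$ with isomorphic $d$-th symmetric products are
isomorphic, unless $g\,=\,d\,=\,2$. Hence $X\,\cong\, X'$.
\end{proof}

\end{document}
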